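\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\N}{{\rm N}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{The reciprocity map for totally ramified
$p$-extensions with arbitrary residue field}
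\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $K$ be a complete discretely valued field whose
residue field $k$ is an arbitrary field of characteristic
$p$, and let $L/K$ be a totally ramified Galois extension
of $p$-power degree.  Fesenko \cite{general} constructed a
surjective reciprocity map for $L/K$ and showed that it is
injective for cyclic extensions and some other abelian
extensions.  In \cite{inv} he posed the problem of finding
its kernel in general.  We prove that the kernel is always
trivial, and that the map carries the unit filtration onto
the ramification filtration.  The proof also shows that
each graded piece of the norm group $\N_{L/K}(L^{\times})$
is the set of values on $k$ of an additive polynomial in
one variable, whose roots form a ramification quotient of
$\Gal(L/K)^{ab}$.
\end{abstract}

\section{Introduction}

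Let $K$ be a complete discretely valued field with residue
field $k$ of characteristic $p$.  Let $L/K$ be a Galois
extension of degree $n=p^{\nu}$ which is totally ramified,
meaning that its ramification index is $n$.  Set
$G=\Gal(L/K)$ and $H=\N_{L/K}(L^{\times})$.  When $k$ is
finite, class field theory identifies $K^{\times}/H$ with
$G^{ab}$.  Following work of Serre \cite{serre} and
Hazewinkel \cite{haz}, Fesenko \cite{perfect} extended this
to perfect residue fields in the form
$K^{\times}/H\cong\Hom(\Gamma,G^{ab})$.  Here $\Gamma$ is
the Galois group of the maximal unramified abelian
$p$-extension $\Kt/K$, and homomorphisms are continuous.
For imperfect $k$ this formula breaks down, since
$K^{\times}/H$ maps onto $k^{\times}/(k^{\times})^n$ even
when $\Gamma$ is trivial.  If $K$ is a higher local field
one can replace $K^{\times}$ by a Milnor $K$-group, as in
the theories of Kato \cite{kato} and Parshin
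\cite{parshin}.

An approach which makes sense for every residue field is to
keep $K^{\times}$, but to consider only those elements
which lie in the norm group $\Ht$ of $L\Kt/\Kt$.  Fesenko
\cite{general} defined a reciprocity map
\begin{equation} \label{rec}
\Psi_{L/K}:(K^{\times}\cap\Ht)/H\lra\Hom(\Gamma,G^{ab})
\end{equation}
and proved that it is onto by constructing a right inverse
$\Upsilon_{L/K}$.  He showed that $\Psi_{L/K}$ is injective
when $G$ is cyclic, a case which Miki \cite{miki} had
treated in different language.  He also obtained
injectivity for certain composita of cyclic extensions, for
instance when $G$ is the product of a cyclic group and an
elementary abelian group.  The problem of describing
$\ker\Psi_{L/K}$ for arbitrary $L/K$ is posed in
\cite[16.2]{inv}.  As far as we know it has remained open,
even for abelian $G$.

In this paper we prove that $\Psi_{L/K}$ is an isomorphism
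for every $L/K$, with no restriction on $G$, on $k$, or on
the characteristic of $K$.  The difficulty lies in
controlling the elements of norm 1.  For cyclic $G$ these
are given by Hilbert's Theorem 90.  For general $G$ there
is a substitute, in terms of the group $\Delta$ generated
by the units $\sigma(u)/u$, but it applies only after an
inseparable extension of the residue field, which Galois
descent cannot undo.  We instead filter the units of $L$ by
the groups $\Delta\cdot U^{\psi(j)}$, formed over an
algebraically closed residue field, where $\psi$ is the
Hasse-Herbrand function.  We show that these are the
integral points of smooth group schemes defined over the
valuation ring of $K$ itself, and that each is obtained
from the previous one by a dilatation along a {\em split}
unipotent group.  It follows that the successive quotients
of the filtration are copies of the residue field, whatever
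that field is.  The additive form of Hilbert's Theorem 90
then completes the proof.

The same filtration describes all of $H$.  The leading
coefficients of the norms in $U_K^j$ turn out to be the
values of a single additive polynomial, whose roots are
given by the $j$th ramification quotient of $G^{ab}$.  For
quasi-finite and perfect residue fields, descriptions of
norm groups by additive polynomials go back to Whaples
\cite{whaples} and Fesenko \cite{perfect}.

In section \ref{ram} we recall the classical facts about
the norm that we need and define $\Psi_{L/K}$.  In section
\ref{models} we collect some lemmas on smooth group
schemes.  In section \ref{norm} we construct the filtration
and describe $H$ (Theorem~\ref{structure}).  In section
\ref{kernel} we solve Fesenko's problem
(Theorem~\ref{main}) and deduce a criterion for an element
of $K$ to be a norm.  In section \ref{special} we make the
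description of $H$ explicit for cyclic and elementary
abelian extensions.  In section \ref{nonGal} we show that
both the description and the criterion can fail when $L/K$
is not Galois.

\section{Ramification and the reciprocity map} \label{ram}

In this section we fix notation and state two results of
Serre on the norm.  We then use them to define the
reciprocity map.

For a discretely valued field $F$ we write $\OO_F$ for the
valuation ring, $\M_F$ for its maximal ideal, and
$U_F^j=1+\M_F^j$ for $j\ge1$.  Until section \ref{nonGal}
we keep the notation $K$, $k$, $L$, $n$, $G$, $H$ of the
introduction.  Let $t$ and $\pi$ be uniformizers of $K$ and
$L$, and for $\sigma\in G$ set
$\eps_{\sigma}=\sigma(\pi)/\pi\in U_L^1$.  We use the
ramification groups
$G_m=\{\sigma\in G:\eps_{\sigma}\in U_L^m\}$, the function
$\psi=\psi_{L/K}$, and the upper numbering
$G^j=G_{\psi(j)}$, as in \cite[IV]{cl}.  The function
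$\psi$ is strictly increasing, satisfies $\psi(0)=0$, and
takes integers to integers.  Set $A=G^{ab}$ and let $A^j$
be the image of $G^j$ in $A$.  The index $j$ will always be
a positive integer.

By a {\em base extension} of $K$ we mean a complete
discretely valued field $K'\supset K$ whose valuation
extends that of $K$ and which has $t$ as a uniformizer.  We
denote its valuation ring by $\OO'$ and its residue field
by $k'$.  The minimum polynomial of $\pi$ is still
Eisenstein over $K'$.  Hence $L'=L\otimes_KK'$ is a field
with valuation ring $\OO_L\otimes_{\OO_K}\OO'$, and $L'/K'$
is totally ramified, with the same Galois group and
ramification groups as $L/K$.  We write $\N$ for the norm
of any of these extensions, and we set
$H(K')=\N((L')^{\times})$.

We call a base extension {\em geometric} if its residue
field is algebraically closed.  The letter $\Omega$ always
denotes a geometric base extension, and
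$L_{\Omega}=L\otimes_K\Omega$.  Every extension of $k$ is
the residue field of some base extension
\cite[Th.\,29.1]{mat}.  Applying this to $K'$ we see that
every base extension is contained in a geometric one.

The following is contained in \cite[V\,\S6, Props.\,8 and
9]{cl} and the corollaries given there.

\begin{prop} \label{Pj}
For each $j\ge1$ there is an additive polynomial
$P_j\in k[X]$ of degree $|G^j|$ such that the following
hold for every base extension $K'$:
\begin{enumerate}
\item $\N(U_{L'}^{\psi(j-1)+1})\subset U_{K'}^j$.
\item For $c\in\OO'$ we have
$\N(1+c\pi^{\psi(j)})\equiv1+P_j(\bar c)t^j
\pmod{\M_{K'}^{j+1}}$.
\item The roots of $P_j$ in an algebraic closure of $k$ are
the residues of the elements
$(\eps_{\sigma}-1)/\pi^{\psi(j)}$ with $\sigma\in G^j$.
\item If $K'$ is geometric or $G^j=\{1\}$ then
$\N(U_{L'}^{\psi(j)})=U_{K'}^j$.
\end{enumerate}
\end{prop}

Let $R$ be the Weil restriction of $\Gm$ from $L$ to $K$,
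so that $R(K')=(L')^{\times}$, and let $T$ be the kernel of
$\N:R\ra\Gm$.  Let $\Delta(\Omega)$ be the subgroup of
$T(\Omega)$ generated by the elements $\sigma(u)/u$ with
$\sigma\in G$ and $u\in U_{L_{\Omega}}^1$.

\begin{prop} \label{SH}
The map $\sigma\mapsto\eps_{\sigma}$ induces an isomorphism
from $A$ onto $T(\Omega)/\Delta(\Omega)$.  Furthermore,
$\Delta(\Omega)$ is open in $T(\Omega)$ for the valuation
topology.
\end{prop}

\proof The first statement is due to Serre
\cite[\S2]{serre}.  The $G$-module $L_{\Omega}^{\times}$ is
cohomologically trivial, so the valuation sequence gives an
isomorphism
$A=\widehat{H}^{-2}(G,\Z)\cong
\widehat{H}^{-1}(G,\OO_{L_{\Omega}}^{\times})$, which is
the stated map up to sign.  The last group is
$T(\Omega)/\Delta(\Omega)$ because
$\OO_{L_{\Omega}}^{\times}=
\OO_{\Omega}^{\times}\cdot U_{L_{\Omega}}^1$.

For the second statement consider the homomorphism of tori
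$\prod_{\sigma\in G}R\ra T$ given by
$(u_{\sigma})\mapsto\prod\sigma(u_{\sigma})/u_{\sigma}$.
Its differential is
$(y_{\sigma})\mapsto\sum(\sigma-1)y_{\sigma}$, which by the
normal basis theorem maps onto the kernel of the trace.
Hence the homomorphism is smooth, so it is open on
$\Omega$-points by the implicit function theorem.
\qed \medskip

Since $\N(U_{L_{\Omega}}^{\psi(j)})=U_{\Omega}^j$, it
follows from Proposition~\ref{SH} that
\begin{equation} \label{preimage}
\{x\in L_{\Omega}^{\times}:\N(x)\in U_{\Omega}^j\}
=T(\Omega)\,U_{L_{\Omega}}^{\psi(j)}
=\bigcup_{\sigma\in G}\eps_{\sigma}\,\Delta(\Omega)\,
U_{L_{\Omega}}^{\psi(j)}.
\end{equation}

Now let $\Kt/K$ be any unramified Galois extension, finite
or infinite, and set $\Gamma=\Gal(\Kt/K)=\Gal(L\Kt/L)$.
Let $\Ht$ be the norm group of $L\Kt/\Kt$.  This is the
union of the groups $H(K')$ over the finite subextensions
$K'/K$ of $\Kt/K$.  By Proposition~\ref{Pj}(4) and density,
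completing $\Kt$ would not change $K^{\times}\cap\Ht$.

The norm induces the $n$th power map on residue fields, so
an element whose norm is a principal unit is itself a
principal unit.  The group $H$ contains a uniformizer and
all $n$th powers, and an element of $k$ which becomes an
$n$th power in a separable extension is an $n$th power in
$k$.  Hence
\begin{equation} \label{units}
(K^{\times}\cap\Ht)/H\cong(U_K^1\cap\Ht)/\N(U_L^1).
\end{equation}

Let $u\in U_K^1\cap\Ht$.  Choose $x\in L\Kt$ with
$\N(x)=u$, and choose $\Omega\supset\Kt$.  For
$\gamma\in\Gamma$ the element $\gamma(x)/x$ has norm 1, so
there is $\sigma\in G$ such that
\begin{equation} \label{Psi}
\gamma(x)/x\equiv\eps_{\sigma}\pmod{\Delta(\Omega)}.
\end{equation}
Define $\Psi_{L/K}(u)(\gamma)$ to be the image of $\sigma$
in $A$.  We will see in the proof of Theorem~\ref{main}
that this does not depend on the choices made.  When $\Kt$
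is the maximal unramified abelian $p$-extension of $K$ we
get the map (\ref{rec}) of \cite{general} and
\cite[16.2]{inv}, up to a sign convention.  Fesenko forms
the group in (\ref{Psi}) over a perfect residue field
rather than an algebraically closed one.  His group is
contained in $\Delta(\Omega)$ for a suitable $\Omega$, so
by Proposition~\ref{SH} it leads to the same element of
$A$.

\section{Smooth group schemes} \label{models}

In this section we assemble the facts about group schemes
which are used in section \ref{norm}.  The method of
specifying a smooth model by its integral points comes from
Bruhat and Tits \cite[1.7]{BT}.  The construction of such
models by repeated dilatations was developed by Yu
\cite{yu}.

By an {\em $\OO_K$-group} we mean a smooth affine
commutative group scheme $X$ over $\OO_K$.  We denote its
generic and special fibers by $X_K$ and $X_k$.  For every
base extension $K'$ the reduction map $X(\OO')\ra X(k')$ is
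onto, by Hensel's lemma.  Since $X$ is affine, for
$K'\subset\Omega$ we have
\begin{equation} \label{cap}
X(\OO')=X(K')\cap X(\OO_{\Omega}).
\end{equation}

\begin{lemma} \label{extend}
Let $X$, $Y$ be $\OO_K$-groups and let $f:Y_K\ra X_K$ be a
homomorphism such that
$f(Y(\OO_{\Omega}))\subset X(\OO_{\Omega})$ for some
$\Omega$.  Then $f$ extends to a homomorphism $Y\ra X$.
\end{lemma}

\proof Let $h\in\OO_K[X]$ and write $f^*h=t^{-m}h_0$, with
$h_0\in\OO_K[Y]$ and $m\ge0$ as small as possible.  Suppose
$m>0$.  Since $f^*h$ takes integral values on
$Y(\OO_{\Omega})$, the reduction of $h_0$ vanishes at every
point of $Y_k$ with values in the residue field of
$\Omega$.  Since $Y_k$ is geometrically reduced we get
$h_0\in t\OO_K[Y]$, contrary to the choice of $m$.  Hence
$f^*$ maps $\OO_K[X]$ into $\OO_K[Y]$.  The resulting
morphism is a homomorphism because $Y\times Y$ is flat over
$\OO_K$. \qed \medskip

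Let $X$ be an $\OO_K$-group and let $B$ be a smooth closed
subgroup of $X_k$.  By \cite[3.2, Props.\,1--3]{BLR} the
{\em dilatation} of $X$ along $B$ is an $\OO_K$-group $X^B$
with the same generic fiber as $X$, such that for every
base extension $K'$ we have
\begin{equation} \label{dil}
X^B(\OO')=\{x\in X(\OO'):\bar x\in B(k')\}.
\end{equation}
Near each of its points $B$ is cut out in $X$ by a regular
sequence $t,x_1,\dots,x_r$, and $X^B$ is obtained by
adjoining the functions $x_i/t$.  Hence the special fiber
of $X^B$ is locally the product of $B$ with an affine
space.  In particular, it is connected if $B$ is connected.

\begin{lemma} \label{onto}
Assume that $k$ is algebraically closed.  Let $f:Y\ra X$ be
a homomorphism of $\OO_K$-groups, with $X_k$ connected.  If
$f(Y(\OO_K))$ is open and of finite index in $X(\OO_K)$
then $f(Y(\OO_K))=X(\OO_K)$.
\end{lemma}

\proof The group $f(Y(k))$ is Zariski closed and of finite
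index in $X(k)$, so it is equal to $X(k)$.  Let $X^{(1)}$
be the dilatation of $X$ along the trivial subgroup.  Then
we have $X(\OO_K)=f(Y(\OO_K))\cdot X^{(1)}(\OO_K)$.

Let $Y^{(1)}$ be the dilatation of $Y$ along the reduced
kernel of $Y_k\ra X_k$, which is a smooth subgroup because
$k$ is perfect.  Then $Y^{(1)}(\OO_K)$ is the inverse image
of $X^{(1)}(\OO_K)$ in $Y(\OO_K)$.  By Lemma~\ref{extend}
we get a homomorphism $Y^{(1)}\ra X^{(1)}$, which again
satisfies the hypotheses of the lemma.  Repeating the
argument we find that
$X(\OO_K)=f(Y(\OO_K))\cdot X^{(m)}(\OO_K)$ for all $m\ge1$,
where $X^{(m)}(\OO_K)$ is the kernel of reduction modulo
$t^m$.  Since $f(Y(\OO_K))$ is open, it contains
$X^{(m)}(\OO_K)$ for large $m$. \qed \medskip

A smooth connected unipotent $k$-group is {\em split} if it
has a composition series over $k$ whose quotients are
isomorphic to $\Ga$.  The image of a split unipotent group
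under a homomorphism of affine $k$-groups, separable or
not, is split \cite[Th.\,15.4]{borel}.  In particular,
every nontrivial quotient of $\Ga$ is isomorphic to $\Ga$.
If $B$ is split unipotent then $H^1(k',B)=0$ for every
field $k'\supset k$.

Finally, we need models for the higher unit groups.  Let
$m\ge1$ and view $\OO_L$ as an affine $n$-space over
$\OO_K$.  Let $\UU_L^m$ be the open subscheme on which
$\N(1+\pi^my)$ is invertible, with the group law
$(y,z)\mapsto y+z+\pi^myz$.  This is an $\OO_K$-group.  The
map $y\mapsto1+\pi^my$ identifies its generic fiber with
$R$, and $\UU_L^m(\OO')$ with $U_{L'}^m$.  Its special
fiber is filtered by the subgroups $\pi^i\OO_L/t\OO_L$ for
$0\le i\le n$, with quotients $\Ga$, so it is split
unipotent.  In the same way we get an $\OO_K$-group
$\UU_K^j$ with generic fiber $\Gm$ and special fiber $\Ga$,
such that $\UU_K^j(\OO')=U_{K'}^j$.

\section{The norm group} \label{norm}

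In this section we construct a filtration of $U_L^1$ which
has exactly one step lying over each step of the filtration
$(U_K^j)_{j\ge1}$.  We use it to describe the groups
$H\cap U_K^j$.

For $m\ge1$ set
$Y_m=\UU_L^m\times\prod_{\sigma\in G}\UU_L^1$.  This is an
$\OO_K$-group whose special fiber is split unipotent.
Define a homomorphism $\delta_m:(Y_m)_K\ra R$ by
\begin{equation}
\delta_m(w,(u_{\sigma}))=
w\cdot\prod_{\sigma\in G}\frac{\sigma(u_{\sigma})}{u_{\sigma}}.
\end{equation}
Then for every $\Omega$ we have
$\delta_m(Y_m(\OO_{\Omega}))=\Delta(\Omega)\,U_{L_{\Omega}}^m$.

\begin{prop} \label{Xj}
There are $\OO_K$-groups $X_1,X_2,\dots$ with generic fiber
$R$ such that the following hold for all $j\ge1$:
\begin{enumerate}
\item For every $\Omega$ we have
$X_j(\OO_{\Omega})=\Delta(\Omega)\,U_{L_{\Omega}}^{\psi(j)}
=\Delta(\Omega)\,U_{L_{\Omega}}^{\psi(j-1)+1}$.
\item $X_{j+1}$ is the dilatation of $X_j$ along a split
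unipotent subgroup $B_j$ of $(X_j)_k$.
\end{enumerate}
\end{prop}

\proof Let $X$ be an $\OO_K$-group with generic fiber $R$
and connected special fiber.  Say that $X$ has {\em level}
$j$ if for every $\Omega$ we have
\begin{equation} \label{level}
\Delta(\Omega)\,U_{L_{\Omega}}^{\psi(j-1)+1}\subset
X(\OO_{\Omega}),\qquad
\N(X(\OO_{\Omega}))\subset U_{\Omega}^j.
\end{equation}
We claim that a group $X$ of level $j$ satisfies the first
statement.  Since $\psi(j)\ge\psi(j-1)+1$,
Lemma~\ref{extend} shows that $\delta_{\psi(j)}$ extends to
a homomorphism $Y_{\psi(j)}\ra X$.  Its image on
$\OO_{\Omega}$-points is
$\Delta(\Omega)\,U_{L_{\Omega}}^{\psi(j)}$.  This group is
open, and by (\ref{preimage}) and (\ref{level}) it has
finite index in $X(\OO_{\Omega})$.  A connected $k$-group
is geometrically connected, so we may apply
Lemma~\ref{onto} over $\OO_{\Omega}$.  We get
$X(\OO_{\Omega})=\Delta(\Omega)\,U_{L_{\Omega}}^{\psi(j)}$,
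and the other equality then follows from (\ref{level}).

It remains to construct a group $X_j$ of level $j$ for each
$j$, so that the second statement holds.  The group
$X_1=\UU_L^1$ has level 1.  Suppose $X_j$ has level $j$.
By Lemma~\ref{extend} the maps $\delta_{\psi(j)+1}$ and
$\N$ extend to homomorphisms
\begin{equation} \label{chain}
Y_{\psi(j)+1}\lra X_j\lra\UU_K^j.
\end{equation}
Let $B_j\subset(X_j)_k$ be the image of the special fiber
of $Y_{\psi(j)+1}$.  Then $B_j$ is split unipotent, and in
particular smooth and connected.  Let $X_{j+1}$ be the
dilatation of $X_j$ along $B_j$.  Its special fiber is
connected, and by (\ref{dil}) the group
$X_{j+1}(\OO_{\Omega})$ contains
$\Delta(\Omega)\,U_{L_{\Omega}}^{\psi(j)+1}$.  By
Proposition~\ref{Pj}(1) the composition (\ref{chain}) maps
$Y_{\psi(j)+1}(\OO_{\Omega})$ into $U_{\Omega}^{j+1}$.
Therefore it is trivial on special fibers, so $B_j$ lies in
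the kernel of $(X_j)_k\ra(\UU_K^j)_k$.  It follows that
$\N(X_{j+1}(\OO_{\Omega}))\subset U_{\Omega}^{j+1}$.  Hence
$X_{j+1}$ has level $j+1$. \qed \medskip

For every base extension $K'$ set $D_j(K')=X_j(\OO')$.  By
(\ref{cap}), for any $\Omega\supset K'$ we have
\begin{equation} \label{Dj}
D_j(K')=L'\cap\Delta(\Omega)\,U_{L_{\Omega}}^{\psi(j)}.
\end{equation}
These groups form a decreasing filtration of
$D_1(K')=U_{L'}^1$.  The group $D_j(K')$ contains
$U_{L'}^{\psi(j-1)+1}$ and $L'\cap\Delta(\Omega)$.

\begin{prop} \label{theta}
For each $j\ge1$ there are nonzero additive polynomials
$Q_j,S_j\in k[X]$ with $P_j=Q_j\circ S_j$, and for each
base extension $K'$ there is an isomorphism
\begin{equation}
\theta_j:D_j(K')/D_{j+1}(K')\lra k'
\end{equation}
which is functorial in $K'$, such that for $c\in\OO'$ and
$x\in D_j(K')$ we have
\begin{align}
\theta_j(1+c\pi^{\psi(j)})&=S_j(\bar c), \label{S} \\
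\N(x)&\equiv1+Q_j(\theta_j(x))t^j\pmod{\M_{K'}^{j+1}}.
\label{Q}
\end{align}
\end{prop}

\proof Set $C_j=(X_j)_k/B_j$.  The reduction map
$D_j(K')\ra X_j(k')$ is onto.  Since $B_j$ is split we have
$H^1(k',B_j)=0$, so $X_j(k')\ra C_j(k')$ is onto as well.
By (\ref{dil}) the kernel of the composition is
$D_{j+1}(K')$.  Hence we get a functorial isomorphism
$D_j(K')/D_{j+1}(K')\cong C_j(k')$.

By Lemma~\ref{extend} the identity map of $R$ extends to a
homomorphism $\UU_L^{\psi(j)}\ra X_j$, which induces
$(\UU_L^{\psi(j)})_k\ra C_j$.  This map is onto, because
$D_j(\Omega)=U_{L_{\Omega}}^{\psi(j)}D_{j+1}(\Omega)$.  It
is trivial on the subgroup $\pi\OO_L/t\OO_L$, because
$U_{L_{\Omega}}^{\psi(j)+1}\subset D_{j+1}(\Omega)$.  Hence
it induces a surjection $\Ga\ra C_j$.  On the other hand,
we saw in the preceding proof that the norm induces a
homomorphism $C_j\ra(\UU_K^j)_k=\Ga$.  By
Proposition~\ref{Pj}(2) the composition
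$\Ga\ra C_j\ra\Ga$ is $P_j\not=0$.  Thus $C_j$ is a
nontrivial quotient of $\Ga$, so we may fix a
$k$-isomorphism $C_j\cong\Ga$.  The two homomorphisms then
become additive polynomials $S_j$ and $Q_j$ with the
required properties. \qed

\begin{lemma} \label{Aj}
Let $K'$ be a base extension and let $j\ge1$.
\begin{enumerate}
\item An element $x\in(L')^{\times}$ satisfies
$\N(x)\in U_{K'}^j$ if and only if
$x\in\eps_{\sigma}D_j(K')$ for some $\sigma\in G$.
\item The roots of $Q_j$ in an algebraic closure of $k$ are
the elements $\theta_j(\eps_{\sigma})\in k$ with
$\sigma\in G^j$.
\item The map $\sigma\mapsto\eps_{\sigma}$ induces a
homomorphism $A\ra D_1(K')/D_j(K')$ whose kernel is $A^j$.
\end{enumerate}
\end{lemma}

\proof Choose $\Omega\supset K'$.  Since
$\eps_{\sigma}\in L$, the first statement follows from
(\ref{preimage}) and (\ref{Dj}).  Over an algebraically
closed field $S_j$ is onto, so it maps the set of roots of
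$P_j=Q_j\circ S_j$ onto the set of roots of $Q_j$.  The
second statement therefore follows from
Proposition~\ref{Pj}(3) and (\ref{S}).

Since $L'\cap\Delta(\Omega)\subset D_j(K')$, the
homomorphism in the third statement is well-defined by
Proposition~\ref{SH}.  Denote its kernel by $A_j$.  For
$\sigma\in G^j$ we have $\eps_{\sigma}\in U_L^{\psi(j)}$,
so $A^j\subset A_j$.  Suppose $\sigma\in G$ has image in
$A_j$.  Since $\N(\eps_{\sigma})=1$, it follows from
(\ref{Q}) that $\theta_j(\eps_{\sigma})$ is a root of
$Q_j$.  By the second statement there is $\tau\in G^j$ with
$\eps_{\sigma}\equiv\eps_{\tau}\pmod{D_{j+1}(K')}$.  Hence
$A_j=A^jA_{j+1}$, and by induction $A_j=A^jA_l$ for all
$l\ge j$.

Since $\Delta(\Omega)$ is open in $T(\Omega)$, for large
$l$ we have
$T(\Omega)\cap U_{L_{\Omega}}^{\psi(l)}\subset\Delta(\Omega)$,
and hence $T(\Omega)\cap D_l(\Omega)=\Delta(\Omega)$.  For
such $l$ Proposition~\ref{SH} gives $A_l=\{1\}$.  We
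conclude that $A_j=A^j$. \qed

\begin{theorem} \label{structure}
Let $L/K$ be a totally ramified Galois extension of
$p$-power degree and let $j\ge1$.  The roots of the
additive polynomial $Q_j$ lie in $k$ and form a group
isomorphic to $A^j/A^{j+1}$.  For every base extension $K'$
we have
\begin{equation} \label{ND}
H(K')\cap U_{K'}^j=\N(D_j(K')),
\end{equation}
and the image of this group in
$U_{K'}^j/U_{K'}^{j+1}\cong k'$ is $Q_j(k')$.
\end{theorem}

\proof The description of the roots follows from parts 2
and 3 of Lemma~\ref{Aj}.  Since $\N(\eps_{\sigma})=1$,
equation (\ref{ND}) follows from part 1.  The last
statement follows from (\ref{Q}), because $\theta_j$ is
onto. \qed

\begin{cor} \label{graded}
The group $K^{\times}/H$ has a finite filtration whose
quotients are $k^{\times}/(k^{\times})^n$ and the groups
$k/Q_j(k)$ for those $j\ge1$ such that $G^j\not=\{1\}$.
\end{cor}

\proof Filter $K^{\times}/H$ by the images of the groups
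$U_K^j$.  The first quotient is $k^{\times}/(k^{\times})^n$
since $H$ contains a uniformizer, and the others are given
by Theorem~\ref{structure}.  If $G^j=\{1\}$ then
$U_K^j\subset H$ by Proposition~\ref{Pj}(4). \qed

\section{The kernel of the reciprocity map} \label{kernel}

In this section we apply Galois cohomology to the
filtration of section \ref{norm} in order to prove our main
result.  We then translate it into a criterion for an
element of $K$ to be a norm from $L$.

\begin{theorem} \label{main}
Let $K$ be a complete discretely valued field with residue
characteristic $p$, and let $L/K$ be a totally ramified
Galois extension of $p$-power degree.  Let $\Kt/K$ be an
unramified Galois extension with group $\Gamma$.  Then
\begin{equation}
\Psi_{L/K}:(K^{\times}\cap\Ht)/H\lra\Hom(\Gamma,G^{ab})
\end{equation}
is an isomorphism.  For every $j\ge1$ it restricts to an
isomorphism
\begin{equation} \label{filtered}
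(U_K^j\cap\Ht)/(U_K^j\cap H)\cong\Hom(\Gamma,A^j).
\end{equation}
\end{theorem}

\proof By (\ref{units}) it is enough to prove
(\ref{filtered}).  Assume first that $\Kt=K'$ is finite
over $K$.  Choose $l\ge j$ such that $G^l=\{1\}$.  Then
$U_K^l\subset H$ and $U_{K'}^l\subset H(K')$.  By
Lemma~\ref{Aj} and (\ref{ND}) we have an exact sequence of
$\Gamma$-modules
\begin{equation} \label{exact}
1\lra A^j\lra D_j(K')/D_l(K')\overset{\N}{\lra}
(H(K')\cap U_{K'}^j)/U_{K'}^l\lra1.
\end{equation}
The action of $\Gamma$ on $A^j$ is trivial, since the
elements $\eps_{\sigma}$ lie in $L$.

By Proposition~\ref{theta} the middle term of (\ref{exact})
has a finite filtration whose quotients are isomorphic to
$k'$ as $\Gamma$-modules.  The subgroup $D_j(K)/D_l(K)$ has
a compatible filtration whose quotients are $k$.  Since
$(k')^{\Gamma}=k$ and $H^1(\Gamma,k')=0$, induction on
$l-j$ gives
\begin{equation}
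(D_j(K')/D_l(K'))^{\Gamma}=D_j(K)/D_l(K),\qquad
H^1(\Gamma,D_j(K')/D_l(K'))=0.
\end{equation}
For the same reason
$(U_{K'}^j/U_{K'}^l)^{\Gamma}=U_K^j/U_K^l$.  Since
$U_{K'}^l\subset H(K')$, the invariants of the third term
of (\ref{exact}) are therefore $(H(K')\cap U_K^j)/U_K^l$.
Hence the cohomology sequence of (\ref{exact}) contains the
exact sequence
\begin{equation}
D_j(K)/D_l(K)\overset{\N}{\lra}(H(K')\cap U_K^j)/U_K^l
\overset{\partial}{\lra}\Hom(\Gamma,A^j)\lra1.
\end{equation}
By (\ref{ND}) the image of the first map is
$(H\cap U_K^j)/U_K^l$.  Thus $\partial$ induces an
isomorphism between the two sides of (\ref{filtered}).

The maps $\partial$ for different values of $j$ and $l$ are
compatible, so to identify them with $\Psi_{L/K}$ we may
take $j=1$.  Let $u\in H(K')\cap U_K^1$ and let $x\in L'$
be any element with $\N(x)=u$.  Then
$x\in U_{L'}^1=D_1(K')$, and $\partial(u)(\gamma)$ is the
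element of $A$ which maps to the class of $\gamma(x)/x$
modulo $D_l(K')$.  If $\sigma$ satisfies (\ref{Psi}) then
$\gamma(x)/(x\eps_{\sigma})$ lies in
$L'\cap\Delta(\Omega)\subset D_l(K')$.  Hence
$\partial(u)=\Psi_{L/K}(u)$.  In particular,
$\Psi_{L/K}(u)$ does not depend on $x$ or $\Omega$.

For general $\Kt$ each side of (\ref{filtered}) is the
union of the corresponding groups for the finite Galois
subextensions $K'/K$ of $\Kt/K$.  By (\ref{Psi}) the
isomorphisms for these subextensions are compatible with
inflation.  Hence the general case follows from the finite
case. \qed \medskip

Taking $\Kt$ to be the maximal unramified abelian
$p$-extension of $K$ we get the answer to the problem in
\cite[16.2]{inv}: the kernel of (\ref{rec}) is trivial for
every $L/K$.  It follows that Fesenko's right inverse
$\Upsilon_{L/K}$ is a two-sided inverse.

When $k$ is perfect, $H$ depends only on the maximal
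abelian subextension of $L/K$.  For arbitrary $k$ we get
the following substitute.

\begin{cor} \label{criterion}
Let $L/K$ be a totally ramified Galois extension of
$p$-power degree, and let $K_1$ be a base extension whose
residue field is the perfect closure of $k$.  Let
$u\in K^{\times}$, and assume that $u\in H(K')$ for some
finite unramified extension $K'/K$.  Then the following are
equivalent:
\begin{enumerate}
\item $u\in H$.
\item $u\in H(K_1)$.
\item $u\in\N_{M/K}(M^{\times})$ for every cyclic
subextension $M/K$ of $L/K$.
\end{enumerate}
\end{cor}

\proof Condition 1 clearly implies the other two.  For the
converses we may assume that $K'/K$ is Galois, with group
$\Gamma$, and by (\ref{units}) that $u\in U_K^1$.  Choose
$x\in L'$ with $\N(x)=u$.  By Theorem~\ref{main} it
suffices to show that $\Psi_{L/K}(u)$ is trivial.

Suppose condition 2 holds.  The residue field of $K_1$ is
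purely inseparable over $k$, so $K_1'=K_1\otimes_KK'$ is an
unramified field extension of $K_1$ with Galois group
$\Gamma$.  We can compute both $\Psi_{L/K}(u)$ and
$\Psi_{LK_1/K_1}(u)$ from (\ref{Psi}), using the same $x$
and the same $\Omega\supset K_1'$.  Hence they are equal,
and the second is trivial.

Suppose condition 3 holds, and let $M/K$ be a cyclic
subextension of $L/K$.  Applying $\N_{L/M}$ to (\ref{Psi})
gives the corresponding congruence for $M/K$, with the
element $\N_{L/M}(x)$ and the uniformizer $\N_{L/M}(\pi)$.
Hence the composition of $\Psi_{L/K}(u)$ with
$A\ra\Gal(M/K)$ is $\Psi_{M/K}(u)$, which is trivial.
Since this holds for every cyclic quotient of $A$ we
conclude that $\Psi_{L/K}(u)$ is trivial. \qed

\section{Cyclic and elementary abelian extensions}
\label{special}

Theorem~\ref{structure} determines the group of roots of
$Q_j$ but not their common multiplicity.  Since
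$P_j=Q_j\circ S_j$, this multiplicity divides the
inseparable degree $|G_{\psi(j)+1}|$ of $P_j$.  In this
section we show that for two classes of extensions $Q_j$
can be replaced by $P_j$, which makes
Corollary~\ref{graded} fully explicit.  We do not know
whether the same is true for all abelian extensions.

\begin{theorem} \label{explicit}
Suppose $G$ is cyclic or elementary abelian.  Then for all
$j\ge1$ we have $H\cap U_K^j=\N(U_L^{\psi(j)})$, and hence
$Q_j(k)=P_j(k)$.
\end{theorem}

\proof Suppose first that $G$ is elementary abelian.  Let
$C$ be a complement of $G^j$ in $G$ and let $M$ be the
fixed field of $C$.  Then $\Gal(M/K)^j=\Gal(M/K)$, so
$\psi_{M/K}(j)=j$ and $\Gal(M/K)$ acts trivially on
$\OO_M/\M_M^{j+1}$.  Hence the group (\ref{Dj}) for the
extension $M/K$ is $U_M^j$, and by (\ref{ND}) we have
\begin{equation}
H\cap U_K^j\subset\N_{M/K}(M^{\times})\cap U_K^j
=\N_{M/K}(U_M^j).
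\end{equation}
We also have $\psi_{L/M}(j)=\psi(j)$, so
$C^j=C\cap G^j=\{1\}$.  Therefore
$U_M^j=\N_{L/M}(U_L^{\psi(j)})$ by
Proposition~\ref{Pj}(4), which proves the claim in this
case.

Now suppose $G=\langle\sigma\rangle$ is cyclic, and set
$W=L\cap\Delta(\Omega)$.  We first show that if $m\ge1$ is
not of the form $\psi(i)$ with $i\in\Z$ then
\begin{equation} \label{sen}
U_L^m\subset W\cdot U_L^{m+1}.
\end{equation}
Let $b_0<\dots<b_{\nu-1}$ be the lower ramification breaks
of $G$, so that $b_s$ is the break of $\sigma^{p^s}$.  By
the Hasse-Arf theorem each $b_s$ is the value of $\psi$ at
an integer.  Hence $b_s\equiv b_{s-1}\pmod{p^s}$ for
$1\le s<\nu$.  Let $r$ be the number of breaks less than
$m$.  The assumption on $m$ implies that $r\ge1$ and
$m\not\equiv b_{r-1}\pmod{p^r}$.  Let $p^s$ be the exact
power of $p$ dividing $m-b_{r-1}$.  Then $s<r$ and
$b_{r-1}\equiv b_s\pmod{p^{s+1}}$, so $d=m-b_s$ is positive
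and exactly divisible by $p^s$.  Following Sen \cite{sen}
we set $z=\pi\sigma(\pi)\cdots\sigma^{d-1}(\pi)$.  Then
$\sigma(z)-z=z(\eps_{\sigma^d}-1)$ has $L$-valuation
$d+b_s=m$.  Hence the elements
\begin{equation}
\frac{\sigma(1+cz)}{1+cz}=1+c\cdot\frac{\sigma(z)-z}{1+cz}
\qquad(c\in\OO_K)
\end{equation}
of $W$ represent all classes in $U_L^m/U_L^{m+1}$.  This
proves (\ref{sen}).

Next we note that $S_i$ has no nonzero roots.  Indeed, a
root of $S_i$ is a root of $P_i$, so it is the residue of
$(\eps_{\tau}-1)/\pi^{\psi(i)}$ for some $\tau\in G^i$.  By
(\ref{S}) we have $\eps_{\tau}\in D_{i+1}(K)$.  Since
$G=A$, Lemma~\ref{Aj}(3) gives $\tau\in G^{i+1}$, so the
residue is 0.

Let $x\in D_j(K)\cap U_L^m$ with $1\le m<\psi(j)$.  If
$m=\psi(i)$ then $i<j$, so $\theta_i(x)=0$.  By (\ref{S})
and the preceding paragraph we get $x\in U_L^{m+1}$.
Otherwise (\ref{sen}) allows us to move $x$ into
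$U_L^{m+1}$ by multiplying by an element of
$W\subset D_j(K)$.  By induction on $m$ we get
$D_j(K)=W\cdot U_L^{\psi(j)}$.  Since $\N(W)=\{1\}$ the
claim follows from (\ref{ND}). \qed

\section{The non-Galois case} \label{nonGal}

In this section we show that Theorem~\ref{structure} and
Corollary~\ref{criterion} do not extend to totally ramified
extensions which are not Galois.  Let $n$ be a power of $p$
and let $L=K(\pi)$, where $\pi$ is a root of a separable
Eisenstein polynomial
\begin{equation}
g(X)=X^n+a_1X^{n-1}+\dots+a_n.
\end{equation}
Set $a_i=0$ for $i>n$, and let $\alpha_i\in k$ be the
residue of $a_i/t$.  We define $H$ and $H(K')$ as before.

The next lemma is a variant of Keating's computation
\cite[\S3]{keating} of the norm of an Artin-Hasse
exponential in terms of the coefficients of $g(X)$.

\begin{lemma} \label{AH}
For every base extension $K'$ the image of
$H(K')\cap U_{K'}^1$ in $U_{K'}^1/U_{K'}^2\cong k'$ is
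$\sum_{p\nmid m}F_m(k')$, where
$F_m(X)=\sum_{s\ge0}\alpha_{mp^s}X^{p^s}$.
\end{lemma}

\proof We may assume $K'=K$.  Let $\pi_1,\dots,\pi_n$ be
the roots of $g(X)$ and set
$h(Z)=\prod_i(1-\pi_iZ)=1+\sum_ia_iZ^i$.  For $m\ge1$ the
coefficients of $\prod_i(1-\pi_i^mZ^m)$ are universal
polynomials in $a_1,\dots,a_n$ with integer coefficients.
Their linear terms can be read off in characteristic 0 from
the identity
$\prod_i(1-\pi_i^mZ^m)=\prod_{\zeta^m=1}h(\zeta Z)$.  Since
all the $a_i$ lie in $\M_K$, for $c\in\OO_K$ we get
\begin{equation}
\N(1-c\pi^m)\equiv1+m\sum_{r\ge1}a_{mr}c^r\pmod{\M_K^2}.
\end{equation}
Let $E(X)=\prod_{p\nmid d}(1-X^d)^{-\mu(d)/d}$ be the
Artin-Hasse series, where $\mu$ is the M\"obius function.
Modulo $\M_K^2$ we have
\begin{align}
\N(E(c\pi^m))&\equiv1-m\sum_{r\ge1}a_{mr}c^r
\sum_{d\mid r,\;p\nmid d}\mu(d) \\
&\equiv1-m\sum_{s\ge0}a_{mp^s}c^{p^s}.
\end{align}
This is congruent to 1 if $p\mid m$.  Since
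$H\cap U_K^1=\N(U_L^1)$, and the elements $E(c\pi^m)$
generate a dense subgroup of $U_L^1$, the lemma follows.
\qed

\begin{prop}
Let $K$ have residue field $k=\Fp(x)$ and let $\xi\in\OO_K$
be a lift of $x$.  Set $n=p^3$ and
\begin{equation}
g(X)=X^n+tX^{n-1}+t\xi X^{n-p(p+1)}-t.
\end{equation}
Then $u=1+t$ lies in $H(K')$ for some finite unramified
extension $K'/K$ and satisfies conditions 2 and 3 of
Corollary~\ref{criterion}, but $u\notin H$.
\end{prop}

\proof The polynomial $g(X)$ is Eisenstein and has nonzero
derivative, so it is separable.  For $z$ in any base
extension we have $\N(1-z\pi)=1+tf(z)$, where
$f(Z)=Z+\xi Z^{p(p+1)}-Z^n$.  Since $f'(Z)\equiv1\pmod{t}$,
Hensel's lemma shows that $f(Z)=1$ has a solution in a
finite unramified extension $K'$ of $K$.  Thus
$u\in H(K')$.  Hensel's lemma also shows that $f(Z)=c$ has
a solution in $K_1$ for every $c\in\M_{K_1}$.  Thus
$U_{K_1}^2\subset H(K_1)$.

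The only nonzero polynomials $F_m$ in Lemma~\ref{AH} are
$F_1=X-X^n$ and $F_{p+1}=xX^p$.  Since $F_{p+1}$ maps the
perfect closure of $k$ onto itself we get
$U_{K_1}^1\subset H(K_1)$, so condition 2 holds.  If $M/K$
is a cyclic subextension of $L/K$ then $u$ is a norm from
both $MK'$ and $MK_1$.  Hence $u$ is a norm from $M$, by
Corollary~\ref{criterion} applied to $M/K$.  So condition 3
holds.

Suppose $u\in H$.  By Lemma~\ref{AH} there are $y,z\in k$
such that $y-y^n+xz^p=1$.  Let $w$ be the $x$-adic
valuation on $k$.  If $z\not=0$ then
$w(xz^p)\equiv1\pmod{p}$, while $w(y-y^n)$ is divisible by
$p$ whenever it is negative.  Hence $w(xz^p)>0$ and
$w(y)\ge0$.  Reducing modulo $x$ we get
$\bar y-\bar y^n=1$ with $\bar y\in\Fp$, which is
impossible. \qed \medskip

For this extension there is no polynomial $Q_1$ with the
properties given in Theorem~\ref{structure}.  If there
were, the equation $Q_1(X)=1$ would have one solution which
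is separable over $k$ and another which is purely
inseparable over $k$.  These would differ by a root of
$Q_1$, which lies in $k$, so both would lie in $k$.  This
would put 1 in $F_1(k)+F_{p+1}(k)$, which we have just
ruled out.

\begin{thebibliography}{99}

\bibitem{borel} A. Borel, {\em Linear Algebraic Groups},
2nd ed., Graduate Texts in Math. 126, Springer, 1991.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud,
{\em N\'eron Models}, Springer, 1990.

\bibitem{BT} F. Bruhat and J. Tits, Groupes r\'eductifs sur
un corps local II, Publ. Math. IH\'ES {\bf60} (1984),
5--184.

\bibitem{perfect} I. B. Fesenko, Local class field theory:
perfect residue field case, Russian Acad. Sci. Izv. Math.
{\bf43} (1994), 65--81.

\bibitem{general} I. B. Fesenko, On general local
reciprocity maps, J. Reine Angew. Math. {\bf473} (1996),
207--222.

\bibitem{inv} I. B. Fesenko, Higher class field theory
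without using $K$-groups, in {\em Invitation to Higher
Local Fields}, Geom. Topol. Monogr. {\bf3} (2000),
137--142; arXiv:math/0012147.

\bibitem{haz} M. Hazewinkel, Local class field theory is
easy, Adv. Math. {\bf18} (1975), 148--181.

\bibitem{kato} K. Kato, A generalization of local class
field theory by using $K$-groups II, J. Fac. Sci. Univ.
Tokyo Sect. IA Math. {\bf27} (1980), 603--683.

\bibitem{keating} K. Keating, Indices of inseparability for
elementary abelian $p$-extensions, J. Number Theory
{\bf136} (2014), 233--251.

\bibitem{mat} H. Matsumura, {\em Commutative Ring Theory},
Cambridge Univ. Press, 1986.

\bibitem{miki} H. Miki, On unramified abelian extensions of
a complete field under a discrete valuation with arbitrary
residue field of characteristic $p\not=0$ and its
application to wildly ramified $\Z_p$-extensions, J. Math.
Soc. Japan {\bf29} (1977), 363--371.

\bibitem{parshin} A. N. Parshin, Local class field theory,
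Trudy Mat. Inst. Steklov. {\bf165} (1984), 143--170.

\bibitem{sen} S. Sen, On automorphisms of local fields,
Ann. of Math. (2) {\bf90} (1969), 33--46.

\bibitem{serre} J.-P. Serre, Sur les corps locaux \`a corps
r\'esiduel alg\'ebriquement clos, Bull. Soc. Math. France
{\bf89} (1961), 105--154.

\bibitem{cl} J.-P. Serre, {\em Local Fields}, Graduate
Texts in Math. 67, Springer, 1979.

\bibitem{whaples} G. Whaples, Generalized local class field
theory II: Existence theorem, Duke Math. J. {\bf21} (1954),
247--255.

\bibitem{yu} J.-K. Yu, Smooth models associated to concave
functions in Bruhat-Tits theory, in {\em Autour des
sch\'emas en groupes III}, Panor. Synth\`eses {\bf47}
(2015), 227--258.

\end{thebibliography}

\end{document}
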